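\documentclass[a4paper,10pt,oneside]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,bbm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Metastability of the $q$-state Potts model with general interactions:\\ exact barriers and Eyring--Kramers formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the low-temperature Glauber dynamics of the $q$-state Potts model on a large two-dimensional torus, in which every pair of spins has its own coupling constant. For every $q$, and without any symmetry, we compute all communication heights between monochromatic configurations: they are the min--max values of the pairwise Ising barriers. The only hypothesis on the couplings is a no-wetting inequality. Its constant is optimal, and for weak fields it reduces to the strict triangle inequality for the surface tensions, which is also necessary. Under mild further conditions we find the metastable states and gates, and we prove an Eyring--Kramers formula, a Markov chain model reduction and sharp asymptotics for the spectral gap. Although the critical droplets contain only two spin values, the other spins can change the prefactor. This already happens in the three-state model of Bet, Gallo and Kim.
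\end{abstract}
\tableofcontents

\section{Introduction}

A system prepared near a first-order phase transition can stay for a very long time in a phase that is not the equilibrium one. For a spin system at low temperature, one asks which configurations trap the dynamics longest, how high the barrier around them is, where it is crossed, and how long the crossing takes.

We consider these questions for the Potts model with spin set $S=\{1,\dots,q\}$ on a two-dimensional torus $(V,E)$, with energy
\begin{equation}\label{e_ham}
H(\sigma)=-\sum_{i}J_{ii}\sum_{\{v,w\}\in E}\mathbbm 1_{\{\sigma(v)=\sigma(w)=i\}}+\sum_{i<j}J_{ij}\sum_{\{v,w\}\in E}\mathbbm 1_{\{\{\sigma(v),\sigma(w)\}=\{i,j\}\}}
\end{equation}
and couplings $J_{ij}=J_{ji}>0$. Bet, Gallo and Kim \cite{BGK} treated $q=3$ under three equality constraints: $J_{22}=J_{33}$, $J_{12}=J_{13}$, and a relation that makes two barriers coincide. They found the metastable states, the exponential order of the transition time and the gates. They left open the asymmetric case, the case of general $q$, and the sharp asymptotics.

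The couplings determine a surface tension $s_{ij}$ for each pair of spins and a field $h_i$ for each spin. Each pair of spins spans an Ising model, with a known barrier. The natural guess is that the landscape is the network formed by these Ising models. We prove this, and we show where it stops being true.
\begin{itemize}
\item If no spin wets the interface between two others, the guess gives all communication heights between monochromatic configurations exactly (Theorem \ref{t_height}). This covers an open set of couplings for every $q$.
\item The constant in the no-wetting condition cannot be lowered. For given tensions, the guess is correct for all weak fields if and only if the strict triangle inequality holds. For arbitrary tensions and weak fields, we find the barrier up to a bounded error (Theorem \ref{t_opt}).
\item We obtain the Eyring--Kramers formula, the limiting Markov chain and the prefactor of the spectral gap (Theorem \ref{t_EK}), as well as gates (Theorem \ref{t_gate}).
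\item For the prefactor, the guess is false in general. In the regime of \cite{BGK} the mean transition time is asymptotic to $\frac{9}{4(3\ell^\star-2)}e^{\beta\Gamma^\star}$, where $\ell^\star$ is the critical length and $\Gamma^\star$ the barrier. The Ising computation would give $2\ell^\star-1$ in place of $3\ell^\star-2$ (Corollary \ref{c_sym}).
\end{itemize}

\paragraph{Mathematical obstacles}
The lower bounds in \cite{BGK,Ahn} rest on projections that replace one spin value by another without raising the energy. For general tensions such projections are not available. A spin with a weaker field may have a cheaper interface, so nested droplets made of many spins compete with the pure ones. In addition, the sea around a droplet may itself be a mixture of spins.

We bound the energy from below by a functional that sees, on each row and column, only the two largest fields. Its mountain pass can be computed exactly, by integrating over the level sets of the field. The most delicate point is to show that a protuberance on the short side of a droplet remains a dead end when other spins are available.

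\paragraph{Literature on the Potts model}
The Ising barrier is due to Neves and Schonmann \cite{NS}, and its prefactor to Bovier and Manzo \cite{BM}. For equal tensions, the Potts model has been studied with zero field in \cite{NZ,BGN0,KS}, with a field acting on one spin in \cite{BGNneg,BGNpos}, and for $q=3$ with three distinct fields by Ahn \cite{Ahn}. The nucleation prefactors in \cite{BGNneg,Ahn} are of Ising type. The Blume--Capel model \cite{CO,LL} violates the triangle inequality, and there the critical droplet can be framed by the third spin \cite{CO}. That the phase with the lowest barrier nucleates first is a classical heuristic; see \cite{Iwa} for composite nuclei and wetting in a continuum approximation.

\paragraph{Literature on metastability}
We use the pathwise approach in the form of \cite{MNOS,NZB}. The reduction of sharp asymptotics to a finite electrical network belongs to the potential-theoretic approach \cite{BM,BdH}, and the use of the trace process follows Beltr\'an and Landim \cite{BL}. The new part of this paper is the analysis of the landscape that these methods require.

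\paragraph{Open problems}
In the wetting regime we do not find the exact barrier. When a tunneling barrier equals the metastable barrier, some limiting rates are given by a finite Dirichlet problem rather than in closed form, and we do not list all minimal gates. When there are metastable states at several energies, we compute the time needed to leave each level, but not the law of the next state reached. The numerical constants in conditions \textbf B and \textbf C below are not optimized.

\paragraph{Outline}
Section \ref{S2} describes the model and Section \ref{S3} states the results. Section \ref{S4} studies the line functional, and Section \ref{S5} compares it with the Hamiltonian. The main results are proved in Section \ref{S6}.

\section{Model description}\label{S2}

Let $(V,E)$ be the torus with $K$ rows and $L$ columns, where $K\le L$. A \emph{line} is a row or a column. Let $\mathcal X=S^V$, and write $\mathbf i$ for the configuration with all spins equal to $i$. Set
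\[
h_i:=2J_{ii},\qquad s_{ii}:=0,\qquad s_{ij}:=J_{ij}+\tfrac12(J_{ii}+J_{jj})\quad(i\ne j).
\]
Since each site has four neighbors, \eqref{e_ham} becomes
\begin{equation}\label{e_ham2}
H(\sigma)=\sum_{\{v,w\}\in E}s_{\sigma(v)\sigma(w)}-\sum_{v\in V}h_{\sigma(v)}.
\end{equation}
Adding a constant to all fields only shifts $H$. Up to such a shift, any positive tensions and any sufficiently small fields come from positive couplings.

At each step of the Metropolis chain $(X^\beta_t)_{t\in\mathbb N}$, a site and a spin value are chosen uniformly. The resulting update $\sigma\to\sigma'$ is accepted with probability $e^{-\beta[H(\sigma')-H(\sigma)]^+}$. The chain is reversible for the Gibbs measure $\mu_\beta\propto e^{-\beta H}$. We let $\beta\to\infty$ with all other parameters fixed.

Two spins are \emph{tied} if their fields are equal. For $s,g>0$ let
\[
f(s,g):=\max_{m\in\mathbb N,\,m\ge1}\{4sm-g(m^2-m+1)\};
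\]
the maximum is attained at $m=\lceil 2s/g\rceil$. For $i\ne j$, the \emph{pair barrier} is
\[
\Gamma_{ij}:=\begin{cases}f(s_{ij},|h_i-h_j|),&h_i\ne h_j,\\ (2K+2)s_{ij},&h_i=h_j.\end{cases}
\]
It is positive, because $|h_i-h_j|<4s_{ij}$. If $h_i\ne h_j$, the \emph{critical length} is $\ell_{ij}:=\lceil 2s_{ij}/|h_i-h_j|\rceil$.

Let $s_{\max}$ be the largest tension. Let $\Delta$ be the smallest positive difference of two fields, with $\Delta:=2s_{\max}$ if there is none, and put $\bar\ell:=\lceil 2s_{\max}/\Delta\rceil$. Finally, define
\[
\delta(i,k,j):=s_{ik}+s_{kj}-s_{ij},\qquad \varepsilon^{ij}_d(k):=d\,s_{kj}+(4-d)s_{ki}-h_k .
\]
The second quantity is the energy of a spin $k$ having $d$ neighbors $j$ and $4-d$ neighbors $i$.

\begin{assumption}
Each result specifies which of the following conditions it uses.
\begin{enumerate}
\item[\textbf A.] For distinct $i,j,k$ we have $\delta(i,k,j)>0$. If $h_i<h_k<h_j$, then $\delta(i,k,j)>h_k-h_i$.
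\item[\textbf B.] $K\ge20\bar\ell$.
\item[\textbf C.] All critical lengths are at least $\ell_0$, where $\ell_0:=3$ if the fields take two values and $\ell_0:=9$ otherwise.
\item[\textbf D.] If $h_i<h_j$, then $2s_{ij}/(h_j-h_i)\notin\mathbb N$, $\varepsilon^{ij}_1(k)\ne\varepsilon^{ij}_1(j)$ for $k\ne j$, and $\varepsilon^{ij}_2(k)\ne\varepsilon^{ij}_2(i)$ for $k\ne i$.
\end{enumerate}
\end{assumption}

Condition \textbf A is the \emph{no-wetting} condition. Its second part says that laying a monolayer of $k$ on a flat face of $j$, in a sea of $i$, raises the energy. This part is void when the fields take two values. Condition \textbf D excludes a set of measure zero. Condition \textbf B gives
\begin{equation}\label{e_small}
\Gamma_{ij}\le(2K+2)s_{\max}\le(K+1)\bar\ell\Delta<KL\Delta .
\end{equation}

\section{Main results}\label{S3}

\subsection{Stable and metastable states}

A \emph{path} is a sequence of configurations in which consecutive terms differ at one site. Its \emph{height} is the largest energy along it. The \emph{communication height} $\Phi(\cdot,\cdot)$ between two configurations or sets is the least height of a path joining them, and paths attaining it are \emph{optimal}. The \emph{stability level} of $\sigma$ is $V_\sigma:=\Phi(\sigma,\{H<H(\sigma)\})-H(\sigma)$.

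By \eqref{e_ham2}, the set $\mathcal X^s$ of global minima consists of the $\mathbf i$ with maximal field. The set $\mathcal X^m$ of \emph{metastable states} consists of the maximizers of $V_\sigma$ outside $\mathcal X^s$. For $\mathbf i\notin\mathcal X^s$ define
\[
\Gamma_i:=\min\Big\{\max_{1\le t\le p}\Gamma_{i_{t-1}i_t}:\ i_0=i,\ h_{i_0}=\dots=h_{i_{p-1}}<h_{i_p}\Big\},\qquad \Gamma^\star:=\max_{\mathbf i\notin\mathcal X^s}\Gamma_i .
\]
Here and below, a \emph{chain} $i_0,\dots,i_p$ consists of distinct spins. Statements involving $\Gamma^\star$ presuppose that the fields are not all equal.

\begin{theorem}[Communication heights]\label{t_height}
Assume \textbf A and \textbf B. For all $i\ne j$,
\begin{equation}\label{e_minmax}
\Phi(\mathbf i,\mathbf j)=\min_{i=i_0,\dots,i_p=j}\ \max_{1\le t\le p}\Big[\max\{H(\mathbf i_{t-1}),H(\mathbf i_t)\}+\Gamma_{i_{t-1}i_t}\Big].
\end{equation}
Moreover, $V_{\mathbf i}=\Phi(\mathbf i,\mathcal X^s)-H(\mathbf i)=\Gamma_i$ for every $\mathbf i\notin\mathcal X^s$.
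\end{theorem}

\begin{proposition}[Other configurations]\label{p_stab}
Assume that the tensions satisfy the triangle inequality. Every non-monochromatic $\sigma$ is joined to a monochromatic configuration of strictly lower energy by a path of height at most $H(\sigma)+2s_{\max}$.
\end{proposition}

\begin{corollary}[Identification of $\mathcal X^m$]\label{c_meta}
Assume \textbf A, \textbf B and $\Gamma^\star>2s_{\max}$. Then $\mathcal X^m=\{\mathbf i:\Gamma_i=\Gamma^\star\}$, and
\begin{equation}\label{e_descent}
\Phi(\sigma,\mathcal X^s)-H(\sigma)<\Gamma^\star\qquad\text{for all }\sigma\notin\mathcal X^m.
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from the two preceding results. For the second, descend from $\sigma$ by paths that realize successive stability levels. The first path has height less than $H(\sigma)+\Gamma^\star$. So do the others, since they start strictly below $H(\sigma)$.
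\end{proof}

For fixed tensions, $\Gamma^\star>2s_{\max}$ holds once the fields are weak enough, because
\begin{equation}\label{e_fasym}
f(s,g)=4s^2/g+O(s+g).
\end{equation}

\begin{remark}
Take distinct fields $h_i=\epsilon\bar h_i$ and choose the tensions so that $\Gamma_{ij}=1$ for all pairs. Then $s_{ij}=\frac12|h_i-h_j|^{1/2}+O(\epsilon)$, so \textbf A holds for small $\epsilon$. On large tori this gives $q-1$ metastable states with distinct energies. For $q=3$ it is the asymmetric landscape proposed in \cite{BGK}.
\end{remark}

\begin{theorem}[Beyond the no-wetting condition]\label{t_opt}
\leavevmode
\begin{enumerate}
\item[\emph{(a)}] For every $c\in(0,1)$, formula \eqref{e_minmax} becomes false, already for $q=3$, if $h_k-h_i$ is replaced by $c(h_k-h_i)$ in \textbf A.
\item[\emph{(b)}] Fix positive tensions. Formula \eqref{e_minmax} holds for all sufficiently small fields and all tori satisfying \textbf B if and only if $\delta(i,k,j)>0$ for all distinct $i,j,k$.
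\item[\emph{(c)}] Fix arbitrary positive tensions, with shortest-path metric $(d_{ij})$, and let $h=\epsilon\bar h$ with $\bar h$ fixed. There is $C<\infty$ such that, for small $\epsilon$, $K\ge C/\epsilon$ and $\mathbf i\notin\mathcal X^s$,
\[
\Big|V_{\mathbf i}-\min_{j:\,h_j>h_i}\frac{4d_{ij}^2}{h_j-h_i}\Big|\le C .
\]
\end{enumerate}
\end{theorem}

\subsection{Minimal gates}

A \emph{saddle} for a transition is a point of maximal energy on an optimal path. A \emph{gate} is a set of saddles that meets every optimal path. It is \emph{minimal} if no proper subset is a gate.

Let $\mathcal W(i,j)$ be the set of configurations that equal $j$ on a set $X$ of the following form and equal $i$ elsewhere.
\begin{itemize}
\item If $h_i<h_j$, then $X$ is a rectangle with sides $\ell_{ij}-1$ and $\ell_{ij}$, with one further site attached to a longer side. We call these configurations \emph{critical droplets}.
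\item If $h_i=h_j$, then $X$ consists of $\lfloor L/2\rfloor-1$ consecutive columns and all but one site of an adjacent column. If $K=L$, rows may replace columns.
\end{itemize}
For a nonempty set $A$ of tied spins, put
\[
\Gamma_A:=\min\{\Gamma_{ij}:\ i\in A,\ j\notin A,\ h_j\ge h_i\},
\]
and let $\mathcal W_A$ be the union of the sets $\mathcal W(i,j)$ over the minimizing pairs.

\begin{theorem}[Gates]\label{t_gate}
Assume \textbf A--\textbf C and let $\mathbf i\notin\mathcal X^s$. Let $A_i$ consist of $i$ and the spins joined to it by chains of tied spins with pair barriers at most $\Gamma_i$.
\begin{enumerate}
\item[\emph{(a)}] There are sets $A$ with $i\in A\subseteq A_i$ and $\Gamma_A=\Gamma_i$. For each of them, $\mathcal W_A$ is a gate for $\mathbf i\to\mathcal X^s$.
\item[\emph{(b)}] If \textbf D holds and $\Gamma_{A_i}=\Gamma_i$, then $\mathcal W_{A_i}$ is a minimal gate. If in addition no pair in $A_i$ has barrier $\Gamma_i$, it is the only one.
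\end{enumerate}
\end{theorem}

\subsection{Transition time, mixing time and spectral gap}

Let $\tau^\sigma_{\mathcal T}$ be the hitting time of $\mathcal T$ from $\sigma$, and let $\rho_\beta$ be the spectral gap. For a Metropolis chain started at a metastable state $\sigma$, both $\beta^{-1}\log\tau^\sigma_{\mathcal X^s}$ (in probability) and $\beta^{-1}\log\mathbb E\tau^\sigma_{\mathcal X^s}$ tend to $V_\sigma$ \cite[Theorems 4.1 and 4.9]{MNOS}. If $|\mathcal X^s|=1$, the total variation mixing time has exponential rate $\max_\sigma[\Phi(\sigma,\mathcal X^s)-H(\sigma)]$ \cite[Lemma 3.6 and Proposition 3.24]{NZB}. In the setting of Corollary \ref{c_meta}, all these rates therefore equal $\Gamma^\star$.

We turn to the prefactors. For $h_i<h_j$ define
\[
r^-:=|\{k:\varepsilon^{ij}_1(k)<\varepsilon^{ij}_1(j)\}|,\qquad r^+:=|\{k:\varepsilon^{ij}_2(k)<\varepsilon^{ij}_2(i)\}|,
\]
\begin{equation}\label{e_kappa}
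\kappa_{ij}:=\frac{8r^-r^+}{q}\Big(\frac{\ell_{ij}-2}{r^-+2r^+}+\frac1{r^-+r^+}\Big).
\end{equation}
Thus $r^-$ counts the downhill updates of the protuberance of a critical droplet. The number $r^+$ counts those of a site next to the protuberance along the side. In the Ising model $r^-=r^+=1$.

Fix the energy $H_A$ of some metastable state, and let $A$ be the set of spins $i$ with $\mathbf i\in\mathcal X^m$ and $H(\mathbf i)=H_A$. Let $\mathcal T_A$ consist of $\mathcal X^s$ and the metastable states of energy less than $H_A$. For the lowest such level, $\mathcal T_A=\mathcal X^s$. The \emph{blocks} of $A$ are its connected components for the relation $\Gamma_{ij}<\Gamma^\star$. For a block $B$, set
\[
\kappa(B):=\sum_{i\in B}\ \sum_{j:\,h_j>h_i,\ \Gamma_{ij}=\Gamma^\star}\kappa_{ij}.
\]

Tunneling is described by a finite network $\mathcal N$. Take the set $\{H\le H_A+\Gamma^\star\}$ and delete the critical droplets of $\mathcal W_A$. Give conductance $1/(qKL)$ to each single-site update, and contract each component of $\{H<H_A+\Gamma^\star\}$ to a point. We will see that the blocks and $\mathcal X^s$ give distinct points. Call the last one $\dagger$, and let $c(\cdot,\cdot)\ge0$ be the conductances of the equivalent network on these points.

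Let $Y^A$ be the continuous-time chain on the blocks that jumps from $B$ to $B'$ at rate $c(B,B')/|B|$ and is killed at rate $(\kappa(B)+c(B,\dagger))/|B|$. Denote its generator by $-\mathcal G_A$.

\begin{theorem}[Model reduction and Eyring--Kramers formula]\label{t_EK}
Assume \textbf A--\textbf D and $\Gamma^\star>2s_{\max}$. Start $X^\beta$ at $\mathbf i$, where $i\in A$, and start $Y^A$ at the block $B$ of $i$.
\begin{enumerate}
\item[\emph{(a)}] Let $Y^\beta_n$ be the block of the $n$-th return to $\{\mathbf k:k\in A\}$, with killing on $\mathcal T_A$. The finite-dimensional distributions of $(Y^\beta_{\lfloor te^{\beta\Gamma^\star}\rfloor})_{t\ge0}$ converge to those of $Y^A$. The mean time spent outside $\{\mathbf k:k\in A\}$ before hitting $\mathcal T_A$ is $o(e^{\beta\Gamma^\star})$.
\item[\emph{(b)}] The law and the mean of $e^{-\beta\Gamma^\star}\tau^{\mathbf i}_{\mathcal T_A}$ converge to those of the lifetime of $Y^A$.
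\item[\emph{(c)}] If no tied pair $k\in A$, $l\notin A$ has $\Gamma_{kl}=\Gamma^\star$, then $c(\cdot,\dagger)=0$. If no tied pair $k\in B$, $l\notin B$ has $\Gamma_{kl}=\Gamma^\star$, then $c(B,\cdot)=0$. In the latter case the limit law is exponential and
\[
\mathbb E\tau^{\mathbf i}_{\mathcal T_A}=(1+o(1))\frac{|B|}{\kappa(B)}e^{\beta\Gamma^\star}.
\]
\item[\emph{(d)}] If $|\mathcal X^s|=1$, then $e^{\beta\Gamma^\star}\rho_\beta$ tends to the minimum, over the levels $A$, of the least eigenvalue of $\mathcal G_A$.
\end{enumerate}
\end{theorem}

For fixed couplings and all large $K$, the formula in (c) applies with $B=\{i\}$. For the symmetric three-state model, every value of $J_{23}$ is allowed.

\begin{corollary}[The symmetric three-state model]\label{c_sym}
Let $q=3$, $J_{11}>J_{22}=J_{33}$ and $J_{12}=J_{13}$. Write $s=s_{12}$ and $g=h_1-h_2$, and suppose that $\ell^\star:=\lceil2s/g\rceil\ge3$ and $K\ge40\ell^\star$. For every $J_{23}>0$,
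\[
\mathcal X^m=\{\mathbf2,\mathbf3\},\qquad V_{\mathbf 2}=\Gamma^\star=f(s,g),\qquad\Phi(\mathbf2,\mathbf3)-H(\mathbf2)=\min\{\Gamma^\star,(2K+2)s_{23}\}.
\]
Suppose also that $2s/g\notin\mathbb N$ and $3s_{23}\ne2s-g$. Then $\tau^{\mathbf2}_{\mathbf1}/\mathbb E\tau^{\mathbf2}_{\mathbf1}$ converges in law to a unit exponential, and
\[
\mathbb E\tau^{\mathbf2}_{\mathbf1}\sim\rho_\beta^{-1}\sim\frac94e^{\beta\Gamma^\star}\times\begin{cases}(3\ell^\star-2)^{-1},&3s_{23}<2s-g,\\(2\ell^\star-1)^{-1},&3s_{23}>2s-g.\end{cases}
\]
\end{corollary}

The regime of \cite{BGK} is $f(s,g)=(2K+2)s_{23}$ and $4s_{23}\le2s-g$, so it falls under the first case.

\section{Line functional}\label{S4}

Fix $\Gamma>0$. For $g>0$, let $\alpha(g)$ be the tension for which $f(\alpha(g),g)=\Gamma$. Put $\lambda(g):=2\alpha(g)/g$ and $\ell(g):=\lceil\lambda(g)\rceil$. Let
\[
\gamma_0:=\infty,\qquad\gamma_m:=\frac{\Gamma}{m^2+m-1},\qquad I_m:=[\gamma_m,\gamma_{m-1})\quad(m\ge1),\qquad Q(n):=\Big\lfloor\frac{(n-1)^2}4\Big\rfloor+1 .
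\]
By Appendix \ref{A1}, $\alpha$ is continuous with $\alpha(0+)=0$, the function $\lambda$ is strictly decreasing with $\lambda(\gamma_m)=m$, and on $I_m$
\begin{equation}\label{e_alpha}
\ell(g)=m,\qquad4m\alpha(g)=\Gamma+g(m^2-m+1),\qquad2\alpha'(g)=\frac{Q(2m)}{2m}=\frac{m-1}2+\frac1{2m}.
\end{equation}

A \emph{profile} is a function $u:V\to[0,\infty)$. For a line $\xi$, let $u_1(\xi)$ be the largest value of $u$ on $\xi$. Let $u_2(\xi)$ be the next largest distinct value, or $0$ if there is none. With $\alpha(0):=0$, define
\[
\mathcal E(u):=\sum_\xi\big[2\alpha(u_1(\xi))+u_2(\xi)\big]-\sum_vu(v).
\]

For $g>0$, the \emph{layer} $U_g:=\{u\ge g\}$ meets $a(g)$ columns and $b(g)$ rows. We set $n(g):=a(g)+b(g)$. The $a(g)b(g)$ intersections of these lines form the \emph{box} of the layer, which need not be connected. A line is \emph{mixed} at level $g$ if it carries two different values that are at least $g$. Let $M(g)$ be $|U_g|$ minus the number of mixed lines. Then
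\begin{equation}\label{e_layer}
\mathcal E(u)=\int_0^\infty e(g)\,dg,\qquad e(g):=2\alpha'(g)n(g)-M(g).
\end{equation}

The \emph{loss} of a layer is $ab-M$. It counts the mixed lines and the sites of the box that are missing from $U_g$. A \emph{witness} is a line $\xi$ together with a site $w\in\xi$ of the box such that $u(w)<u_1(\xi)$. For each witness, either $w\notin U_g$ or $\xi$ is mixed. Hence the loss is at least the size of any family of witnesses with distinct lines and distinct sites.

For example, let $g<g'$. If a row meets $U_g$ but not $U_{g'}$, then each column of $U_{g'}$ forms a witness with its site on that row. The same holds with rows and columns exchanged, so
\begin{equation}\label{e_loss}
a(g)b(g)-M(g)\ge a(g')\mathbbm 1_{\{b(g)>b(g')\}}+b(g')\mathbbm 1_{\{a(g)>a(g')\}}.
\end{equation}

\begin{definition}
A profile is \emph{subcritical} if $n(g)\le2\ell(g)-1$ for all $g>0$. It is \emph{admissible} if $\mathcal E(u)<\Gamma$, or if $\mathcal E(u)=\Gamma$ and no line carries two different positive values.

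A profile is \emph{critical} if $u=g\mathbbm 1_{X_0\cup\{v\}}$, where $X_0$ is the set of intersections of $\ell(g)$ parallel lines with $\ell(g)-1$ perpendicular ones, and $v\notin X_0$ lies on one of these lines. A critical profile is \emph{square} if it meets $\ell(g)$ rows and $\ell(g)$ columns, and \emph{oblong} otherwise. By \eqref{e_alpha}, critical profiles have $\mathcal E(u)=\Gamma$.
\end{definition}

\subsection{Leaving the subcritical set}

\begin{lemma}[Upper layers]\label{l_upper}
Suppose that $\bar g>0$ and $n(g)\le2\ell(g)-1$ for all $g>\bar g$. For such $g$ we have $e(g)\ge0$, unless $\ell(g)\ge3$ and $n(g)=2\ell(g)-1$. Moreover, $\int_{\bar g}^\infty e>-\bar g$.
\end{lemma}

\begin{proof}
We consider only levels above $\bar g$. On $I_m$, the bound $M\le\lfloor n^2/4\rfloor$ gives $e\ge0$ if $n\le2m-2$, and $e\ge-(m^2-3m+1)/(2m)$ if $n=2m-1$. This proves the first claim.

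Call $m$ \emph{bad} if $e(g')<0$ for some $g'\in I_m$. Then $m\ge3$ and $n(g')=2m-1$. Since $|I_m|=2m\gamma_m/(m^2-m-1)$, the contribution of $I_m$ to the integral is at least
\begin{equation}\label{e_deficit}
-\gamma_m\Big(1-\frac{2m-2}{m^2-m-1}\Big).
\end{equation}
On $I_{m+1}$ we have $2m-1\le n\le2m+1$. By \eqref{e_loss}, $M\le m(m-1)$ if $n\le2m$, and $M\le m^2$ if $n=2m+1$. Therefore
\[
e\ge\frac m2+\frac{2m-1}{2m+2}>1\qquad\text{on }I_{m+1}.
\]
In particular, $m+1$ is not bad. We have $|I_{m+1}|=(2m+2)\gamma_m/(m^2+3m+1)$. So if $\bar g\le\gamma_{m+1}$, the interval $I_{m+1}$ contributes at least $\gamma_m(1-2/(m^2+3m+1))$, which outweighs \eqref{e_deficit}.

Any other bad $m$ satisfies $\gamma_{m+1}<\bar g<\gamma_{m-1}$. There is at most one, since bad integers are not consecutive. For it, $I_m\cup I_{m+1}$ contributes more than $-\gamma_m+[\gamma_m-\bar g]^+\ge-\bar g$.
\end{proof}

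\begin{lemma}[Mountain pass]\label{l_exit}
Let $u^-$ be subcritical, and let $u$ be an admissible profile that differs from $u^-$ at one site at most. Then $u$ is subcritical or critical.
\end{lemma}

\begin{proof}
Suppose that $u$ is not subcritical. Then the value at some site $v$ has increased to $\bar g:=u(v)$. The layers above $\bar g$ are unchanged, and $n(g)\le2\ell(g)+1$ for all $g$.

Let $m$ be the largest integer with $n(\gamma_m)\ge2m$. Then $\gamma_m\le\bar g$, and $n(g)\le2\ell(g)-1$ for $g<\gamma_m$. The site $v$ is the only site of $U_{\gamma_m}$ on one of its lines, say its row. Put $\chi=1$ if $e(g)<0$ for some $g>\bar g$, and $\chi=0$ otherwise. If $\chi=1$, then $\max u>\bar g$, and $\ell(\bar g)\ge3$ by Lemma \ref{l_upper}.

\smallskip\noindent\textbf{(Step 1)} \emph{If $\gamma_m\le g\le\bar g$, or if $g<\gamma_m$ and $a(g)=a(\gamma_m)$, then $M(g)\le Q(n(g))-\chi$.}

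Each column of $U_g$ that avoids $v$ forms a witness with its site on the row of $v$. If $\chi=1$, take a row with maximum above $\bar g$, and let $w$ be its site in the column of $v$. Either this row and $w$ form another witness, or $u(w)>\bar g$ and the column of $v$ is mixed. Hence $M\le a(b-1)+1-\chi\le Q(n)-\chi$.

\smallskip\noindent\textbf{(Step 2)} \emph{$e\ge\chi$ on $[\gamma_m,\bar g]$.}

If $n\le2\ell$, this follows from Step 1 and \eqref{e_alpha}, because $Q(n)/n$ is nondecreasing for $n\ge2$. If $n=2\ell+1$, we use that $u^-$ is subcritical. It gives $M\le\ell(\ell-1)+1=Q(2\ell)$, so $e\ge2\alpha'\ge\chi$.

\smallskip\noindent\textbf{(Step 3)} \emph{For $g<\gamma_m$,}
\begin{equation}\label{e_lower}
M(g)\le\lfloor n(g)^2/4\rfloor-m+1-\chi .
\end{equation}
If $a(g)=a(\gamma_m)$, use Step 1 and $Q(n)=\lfloor n^2/4\rfloor-\lfloor n/2\rfloor+1$. Otherwise some column meets $U_g$ but not $U_{\gamma_m}$. The rows of $U_{\gamma_m}$ form witnesses with their sites on this column. The columns of $U_{\gamma_m}$ that avoid $v$ form witnesses as in Step 1. The loss is then at least $2m-1\ge m-1+\chi$, which gives \eqref{e_lower}.

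\smallskip\noindent\textbf{(Step 4)} For $k>2m$ let $x_k:=\sup\{g\le\gamma_m:n(g)\ge k\}$, with $\sup\varnothing=0$. Since $\lfloor n^2/4\rfloor=m^2+\sum_{2m<k\le n}\lfloor k/2\rfloor$, integrating \eqref{e_lower} and using \eqref{e_alpha} gives
\[
\int_0^{\gamma_m}e\ge\Gamma+\chi\gamma_m+\sum_{k>2m:\,x_k>0}x_k\big(\lambda(x_k)-\lfloor k/2\rfloor\big).
\]
If $x_k=\gamma_m$, then $k=2m+1$ and the summand vanishes. If $0<x_k<\gamma_m$, then $\lfloor k/2\rfloor\le\ell(x_k)-1<\lambda(x_k)$ and the summand is positive. With Step 2 we obtain
\[
\mathcal E(u)\ge\Gamma+\chi\bar g+\int_{\bar g}^\infty e .
\]
By Lemma \ref{l_upper}, the right side is at least $\Gamma$, and larger if $\chi=1$.

Admissibility now forces $\chi=0$ and equality throughout, and no line carries two positive values. No $x_k$ lies in $(0,\gamma_m)$, so the support of $u$ is $X=U_{\gamma_m}$. Equality in \eqref{e_lower} gives $|X|=\lfloor n(\gamma_m)^2/4\rfloor-m+1$, while $|X|\le m(m-1)+1$ because $u^-$ is subcritical. Thus $n(\gamma_m)=2m$, and $X\setminus\{v\}$ has $m(m-1)$ sites. They lie in $a$ columns and $b-1$ rows with $a+b-1=2m-1$, so they fill a box with sides $m$ and $m-1$.

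Since no line carries two positive values, $u=\bar g$ on $X$. Finally, $\ell(\bar g)\le m$ because $\bar g\ge\gamma_m$, and $\ell(\bar g)\ge m$ because $u^-$ is subcritical. Hence $u$ is critical.
\end{proof}

\subsection{Dead ends}

Fix $g_0>0$ with $m:=\ell(g_0)\ge3$, and a box $R$ with $m+1$ columns and $m-1$ rows. Everything below applies equally with rows and columns exchanged. Put
\[
N_0:=0,\qquad N_p:=m(p-1)+\lfloor p^2/4\rfloor\quad(p\ge1),\qquad k_p:=\lceil2N_p/p\rceil\quad(p\ge2).
\]
Then $k_2=m+1$, and $N_p-N_{p-1}=m+\lfloor p/2\rfloor\le k_p$ for $p\ge2$.

\begin{definition}
A profile is \emph{stalled} at $(R,g_0)$ if
\begin{enumerate}
\item[(i)] the box of $U_{g_0}$ is $R$;
\item[(ii)] $n(g)\le\max\{2\ell(g)-6,0\}$ for all $g>g_0$;
\item[(iii)] $n(\gamma_{k_p})<2m+p$ for all $p\ge2$.
\end{enumerate}
\end{definition}

An oblong critical profile with value $g_0$ is stalled. Now let $u$ be any profile for which $U_{g_0}$ meets all lines of $R$. For $g\le g_0$, let $p(g):=n(g)-2m$ be the number of \emph{outer} lines of $U_g$. Define
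\[
\tilde e(g):=2\alpha'(g)p(g)-\big(M(g)-m^2+1\big),\qquad\psi_p(g):=2\alpha'(g)p-N_p .
\]
By \eqref{e_alpha}, \eqref{e_layer} and $g_0<\gamma_{m-1}$,
\begin{equation}\label{e_budget}
\mathcal E(u)=\Gamma-(m-2)g_0+\int_0^{g_0}\tilde e+\int_{g_0}^\infty e,\qquad(m-2)g_0<\frac\Gamma{m+1}.
\end{equation}
We record three estimates.

First, assume (i) and $p=p(g)\ge1$. By \eqref{e_loss},
\begin{equation}\label{e_outer}
M-m^2+1\le\begin{cases}(m+1)(p-1)&\text{if all outer lines are rows},\\(m-1)(p-1)&\text{if all are columns},\\N_p-m+1&\text{otherwise}.\end{cases}
\end{equation}
Each bound is at most $N_p$, so $\tilde e\ge\psi_{p(g)}$. This also holds when $p(g)=0$.

Second, (iii) implies $\psi_{p(g)}(g)\ge0$. This is clear for $p(g)\le1$. If $p(g)=p\ge2$, then $\ell(g)>k_p$, so $2\alpha'(g)>k_p/2\ge N_p/p$.

Third, suppose that $x\le g_0$, that $p(x)\ge p_0\ge1$, and that (iii) holds for all $p>p_0$. Then
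\begin{equation}\label{e_peel}
\int_0^x\psi_{p(g)}(g)\,dg\ge2p_0\alpha(x)-N_{p_0}x .
\end{equation}
Indeed, the difference of the two sides is a sum of terms $y_p(\lambda(y_p)-N_p+N_{p-1})$ over $p>p_0$, where $y_p=\sup\{g\le x:p(g)\ge p\}$. These terms are nonnegative because $y_p\le\gamma_{k_p}$.

In particular, assume (i) and (iii), and suppose that every layer with $g\le g_0$ and $p(g)=0$ has loss at least $z$. With $x_1:=\sup\{g:p(g)\ge1\}$, we get
\begin{equation}\label{e_z}
\int_0^{g_0}\tilde e\ge2\alpha(x_1)+z(g_0-x_1)\ge(m-1)x_1+z(g_0-x_1).
\end{equation}

\begin{lemma}[Dead ends]\label{l_dead}
Let $u^-$ and $u$ be admissible and differ at one site $v$, with $u^-$ stalled at $(R,g_0)$. Suppose that $m\ge9$, or that both profiles take values in $\{0,g_0\}$. Then $u$ is stalled at $(R,g_0)$ or subcritical.
\end{lemma}

\begin{proof}
Suppose that $u$ is not stalled at $(R,g_0)$.

Assume first that $u(v)<u^-(v)$. Only (i) can fail, so $v$ is the only site with $u^-\ge g_0$ on some line of $R$. The other sites of $R$ on that line form witnesses with the perpendicular lines. Thus \eqref{e_z} applies to $u^-$ with $z=m-2$, and \eqref{e_budget} gives $\mathcal E(u^-)\ge\Gamma$. By admissibility, $x_1=0$, the loss is exactly $m-2$, and no line carries two positive values. Together with (ii), this shows that $u^-$ is an oblong critical profile with value $g_0$ and extra site $v$. Resetting its value at $v$ to $0$ gives a subcritical profile. Since $u$ is not critical, Lemma \ref{l_exit} shows that it is subcritical.

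Now assume that $u(v)>u^-(v)$. We show that $\mathcal E(u)>\Gamma$, which is a contradiction. Above $g_0$ we have $n\le\max\{2\ell-4,2\}$, so $e\ge0$ there. For $g\le g_0$, let $p^-$ and $p$ be the numbers of outer lines for $u^-$ and $u$.
\begin{itemize}
\item If $p>p^-$, the layer has gained one site and lost no mixed line. Hence $M-m^2+1\le N_{p^-}+1$, and $\tilde e\ge\psi_{p^-}+2\alpha'-1\ge0$. Also $\tilde e\ge\psi_p-1$, and $\tilde e\ge\psi_p+1$ if $p\ge2$.
\item If $p=p^-$, the proof of \eqref{e_outer} loses at most the witness at $v$. It loses none if there are two or more outer lines and they are all parallel, since we may use one that avoids $v$. So $\tilde e\ge\psi_p\ge0$ if $p\ne1$, and $\tilde e\ge\psi_1-1\ge0$ if $p=1$. Moreover, $\tilde e\ge\psi_p+1$ if $p\ge2$ and some outer line is a column.
\end{itemize}
In particular, $\tilde e\ge0$ on $(0,g_0]$.

\smallskip\noindent\textbf{(Case 1: (iii) fails.)} Let $p_0$ be the largest index at which it fails, and put $k=k_{p_0}$.

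If $p_0\ge3$, then $m\ge9$, since with a single positive value there are at most two outer lines. We claim that $2k+2\le p_0(m+1)$. For $p_0=3$ this follows from $k\le(4m+6)/3$. For $p_0\ge4$ it follows from $k\le2m(1-1/p_0)+p_0/2+1$. By \eqref{e_peel},
\[
\int_0^{g_0}\tilde e\ge\gamma_k(p_0k-N_{p_0})\ge\frac{\Gamma p_0k}{2(k^2+k-1)}>\frac\Gamma{m+1}.
\]

If $p_0=2$, we claim that $\tilde e\ge\psi_p+1$ on $(0,\gamma_{m+1}]$. Only layers with $p=p^-$ whose outer lines are all rows remain to be checked. For such a layer, the line that $v$ adds to $U_{\gamma_{m+1}}$ must be its row. This row forms a witness with any other of its sites in the box. The columns of $R$ form witnesses on another outer row. This improves \eqref{e_outer} by one and proves the claim. By \eqref{e_peel},
\[
\int_0^{g_0}\tilde e\ge(m+2)\gamma_{m+1}=\frac{(m+2)\Gamma}{m^2+3m+1}>\frac\Gamma{m+1}.
\]

\noindent\textbf{(Case 2: (iii) holds and (i) fails.)} Now $p(g_0)\ge1$ and $\tilde e\ge\psi_p-1$. So \eqref{e_peel} gives
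\[
\int_0^{g_0}\tilde e\ge2\alpha(g_0)-g_0>(m-2)g_0 .
\]

\noindent\textbf{(Case 3: only (ii) fails.)} Here $m\ge9$. For some $g'>g_0$, with $k:=\ell(g')\le m$ and $n':=n(g')$, we have $\max\{2k-5,2\}\le n'\le2m-4$. By \eqref{e_loss} and \eqref{e_z},
\[
\int_0^{g_0}\tilde e\ge g_0\min\{n',m-1\}.
\]
If $n'\ge m-1$ we are done, so assume that $n'<m-1$. For $\max\{k,4\}<l<m$, the interval $I_l$ lies between $g_0$ and $g'$. On it $2\le n\le2l-4$, so $e\ge n(2l-2-n)/4\ge l-2$ and $\int_{I_l}e\ge\gamma_l>g_0$.

If $k\ge5$, the two integrals in \eqref{e_budget} therefore add up to at least $(n'+m-k-1)g_0\ge(m-1)g_0$. If $k\le4$, we use $l=5,\dots,m-1$ and $\gamma_5>2\gamma_8>2g_0$. The sum is then larger than $2g_0+(m-4)g_0$.

\smallskip In each case \eqref{e_budget} gives $\mathcal E(u)>\Gamma$.
\end{proof}

\begin{lemma}[A priori bounds]\label{l_apriori}
Let $u\ne0$ be subcritical or stalled, with least positive value $g$. Then $n(g)\le2\ell(g)+1$ and $\mathcal E(u)\ge n(g)\Gamma/(8\ell(g))$.
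\end{lemma}

\begin{proof}
Write $n,\ell,\alpha$ for the values at $g$. If $u$ is stalled, then $g\le g_0$ by (i) and (ii). Either $p:=p(g)\le1$, or $\ell>k_p\ge m+\lfloor p/2\rfloor$. In both cases $n\le2\ell+1$. Both integrands in \eqref{e_budget} are nonnegative, so $\mathcal E(u)\ge3\Gamma/4$, which suffices.

If $u$ is subcritical, then $n\ge2$ and $g\lfloor n/2\rfloor\le g(\ell-1)<2\alpha$. Hence
\[
\int_0^ge\ge2\alpha n-g\lfloor n/2\rfloor\lceil n/2\rceil\ge2\alpha\lfloor n/2\rfloor .
\]
By Lemma \ref{l_upper}, either $\int_g^\infty e\ge0$, or $n\ge5$, $\ell\ge3$ and $\int_g^\infty e>-g>-\alpha$. In both cases $\mathcal E(u)\ge\alpha n/2$, and $\alpha\ge\Gamma/(4\ell)$ by \eqref{e_alpha}.
\end{proof}

\section{Comparison with the Hamiltonian}\label{S5}

Throughout this section we assume \textbf A and \textbf B. Fix a nonempty set $A$ of tied spins with $\Gamma:=\Gamma_A<\infty$, and shift the fields so that they vanish on $A$. We apply Section \ref{S4} with this $\Gamma$.

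Let $\phi(k):=\min_{i\in A}s_{ik}$ and $s_0:=\Gamma/(2K+2)$. The function $\phi$ is $1$-Lipschitz for the metric $s$. By the definition of $\Gamma_A$,
\begin{equation}\label{e_phi}
\phi(j)\ge\alpha(h_j)\ \text{ and }\ \ell(h_j)\le\bar\ell\quad\text{if }h_j>0,\qquad\phi(j)\ge s_0\quad\text{if }j\notin A,\ h_j\ge0.
\end{equation}
For $h_j>0$, the last bound uses $\alpha(h_j)\ge\Gamma/(4\bar\ell)$.

For $\sigma\in\mathcal X$ define
\[
u_\sigma(v):=[h_{\sigma(v)}]^+,\qquad Z:=\{v:\sigma(v)\notin A\},\qquad W:=\{v:h_{\sigma(v)}<0\}.
\]
A line is \emph{occupied} if it meets the support of $u_\sigma$, and \emph{free} otherwise. Let $n$ be the number of occupied lines. Let $T_\xi$ be the sum of the tensions of the edges along the line $\xi$.

\begin{lemma}\label{l_line}
Suppose that $|Z|\le KL/2$ and $n\le K/2$. There is a family $\mathscr F$ of $n$ rows and $n$ columns, containing the occupied lines, such that
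\begin{equation}\label{e_line}
H(\sigma)\ge\mathcal E(u_\sigma)+\Delta|W|+\sum_{\xi\notin\mathscr F}T_\xi .
\end{equation}
The inequality is strict if some line carries two positive values of $u_\sigma$. In particular, $u_\sigma$ is admissible if $H(\sigma)\le\Gamma$.
\end{lemma}

\begin{proof}
At least half of the rows and half of the columns contain a spin of $A$. Since $n\le K/2$, we can assign to the occupied lines $\xi$ distinct free perpendicular lines $\xi'$, each containing a spin of $A$. Let $\mathscr F$ consist of all these lines.

Let $l$ be the spin at $\xi\cap\xi'$. Then $h_l\le0$ and $T_{\xi'}\ge2\phi(l)$. Let $j$ be a spin of maximal field on $\xi$. Since $\xi$ is a cycle, $T_\xi\ge2s_{lj}$. If $\xi$ also contains a spin $k$ with $0<h_k<h_j$, then \textbf A gives
\[
T_\xi\ge s_{lk}+s_{kj}+s_{jl}>2s_{lj}+h_k .
\]
As $s_{lj}+\phi(l)\ge\phi(j)\ge\alpha(h_j)$, we get $T_\xi+T_{\xi'}\ge2\alpha(u_1(\xi))+u_2(\xi)$, strictly if $u_2(\xi)>0$. Sum over $\xi$ and use \eqref{e_ham2}.
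\end{proof}

A set $X\subseteq V$ \emph{splits} a line that meets both $X$ and $V\setminus X$. The next count is in the spirit of the bridge argument of \cite{NZ}.

\begin{lemma}\label{l_split}
Let $(K+1)^2/4<|X|\le KL/2$. Then $X$ splits at least $K$ lines, and at least $K+1$ if $K$ does not divide $|X|$. If it splits exactly $K+1$ lines and $|X|\equiv-1\pmod K$, then $X$ consists of full parallel lines of length $K$ and all but one site of another.
\end{lemma}

\begin{proof}
If $X$ or its complement contains no full line, then every line meeting that set is split. There are at least $2\sqrt{|X|}>K+1$ such lines.

Otherwise both sets contain full lines. These are parallel, and all perpendicular lines are split. If the full lines have length $K$, the claims follow by counting the split lines parallel to them. If they have length $L>K$, at least $K+1$ lines are split. Equality then requires $L=K+1$ and that $X$ be a union of $b\le K/2$ rows, so $|X|\equiv b\not\equiv-1\pmod K$.
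\end{proof}

\begin{proposition}[Gate property]\label{p_key}
There is a set $\mathcal D_A\subset\mathcal X$ with the following properties.
\begin{enumerate}
\item[\emph{(a)}] Its monochromatic elements are exactly the $\mathbf i$ with $i\in A$. All its other elements have positive energy.
\item[\emph{(b)}] Suppose that $\sigma^-\in\mathcal D_A$ and $\sigma\notin\mathcal D_A$ differ at one site and have energies at most $\Gamma$. Then $H(\sigma)=\Gamma$. If \textbf C holds, then $\sigma\in\mathcal W_A$.
\item[\emph{(c)}] If \textbf C holds, then $\mathcal D_A\cap\mathcal W_A=\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathscr U$ consist of the subcritical profiles and of those stalled at some $(R,g_0)$, where $g_0$ is a positive field with $\ell(g_0)\ge\ell_0$. Put $n^*:=K\lfloor L/2\rfloor-1$ and
\[
\mathcal D_A:=\{\sigma:\ u_\sigma\in\mathscr U,\ |Z|<n^*\}.
\]
By Lemma \ref{l_apriori} and \eqref{e_phi}, $n\le2\bar\ell+3\le K/2$ on $\mathcal D_A$ and at its neighbors, so Lemma \ref{l_line} applies there. Item (a) follows from these two lemmas when $u_\sigma\ne0$, and from \eqref{e_ham2} when $u_\sigma=0$. Item (c) holds because each element of $\mathcal W_A$ has a square critical profile or has $|Z|=n^*$. We prove (b).

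\smallskip\noindent\textbf{(Case 1: $u_\sigma\notin\mathscr U$.)} Both profiles are admissible. By Lemmas \ref{l_exit} and \ref{l_dead}, $u_\sigma=g\mathbbm 1_X$ is critical. Hence $H(\sigma)=\Gamma$.

Assume \textbf C. By \eqref{e_line}, the lines outside $\mathscr F$ are monochromatic. They include rows and columns and cover all but $n^2\le KL/4$ sites, so they carry one common spin $i\in A$. Thus every line contains $i$. Each occupied line also contains a spin $j$ with $h_j=g$, so $T_\xi\ge2s_{ij}\ge2\alpha(g)$.

Since $H(\sigma)=\mathcal E(u_\sigma)$, all these are equalities and all free lines are monochromatic. By the strict triangle inequality, an occupied line carries only two spins, each on an interval. Therefore $X$ is a rectangle with an adjacent site, filled with one spin $j$ in a sea of $i$, and $s_{ij}=\alpha(g)$. So $\Gamma_{ij}=\Gamma$ and $\ell(g)=\ell_{ij}\ge\ell_0$. An oblong profile would belong to $\mathscr U$. Hence the profile is square, and $\sigma\in\mathcal W(i,j)$.

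\smallskip\noindent\textbf{(Case 2: $u_\sigma\in\mathscr U$ and $|Z|=n^*$.)} By \eqref{e_line} and \eqref{e_small}, $|W|\le(K+1)\bar\ell$. For $0<t<s_0$ let $X_t:=\{v:\phi(\sigma(v))>t\}$. By \eqref{e_phi}, $Z\setminus W\subseteq X_t\subseteq Z$. Thus
\[
|X_t|\ge\tfrac12(K+1)(K-2)-(K+1)\bar\ell>\tfrac14(K+1)^2,
\]
and Lemma \ref{l_split} applies to $X_t$. Every line satisfies
\[
T_\xi\ge2\big(\max_\xi\phi-\min_\xi\phi\big)\ge2\int_0^{s_0}\mathbbm 1_{\{X_t\text{ splits }\xi\}}\,dt .
\]
If $u_\sigma\ne0$, then $n\ge2$. By \eqref{e_line}, Lemma \ref{l_apriori} and \textbf B,
\[
H(\sigma)\ge\frac{n\Gamma}{8\bar\ell}+2s_0(K-2n)=\Gamma\Big(1+\frac n{8\bar\ell}-\frac{2n+1}{K+1}\Big)>\Gamma .
\]
So $u_\sigma=0$. If $|W|\ge K-1$, then $H(\sigma)\ge2Ks_0+(K-1)\Delta>\Gamma$, since $\bar\ell\Delta\ge2s_0$. So $|W|\le K-2$, no $|X_t|$ is a multiple of $K$, and $H(\sigma)\ge\Gamma+\Delta|W|$.

It follows that $H(\sigma)=\Gamma$ and $W=\varnothing$. Moreover, $Z$ splits $K+1$ lines and meets each of them in an interval. Each boundary edge of $Z$ costs exactly $s_0$, and no other edge costs anything. By Lemma \ref{l_split}, $Z$ is a strip with an adjacent incomplete line. Both $Z$ and its complement are connected, hence monochromatic. Thus $\sigma\in\mathcal W(i,j)$ for a tied pair with $\Gamma_{ij}=\Gamma$.
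\end{proof}

\section{Proofs}\label{S6}

\subsection{Communication height and gates}

\begin{proof}[Proof of Theorem \ref{t_height}]
Concatenating the reference paths of Appendix \ref{A2} gives the upper bound in \eqref{e_minmax}. By \eqref{e_small}, it also gives
\begin{equation}\label{e_below}
\Phi(\mathbf k,\mathbf l)<H(\mathbf i)\qquad\text{whenever }h_k,h_l>h_i .
\end{equation}

Suppose that $\Phi_0:=\Phi(\mathbf i,\mathbf j)$ is smaller than the right side of \eqref{e_minmax}. Consider the graph on $\{k:H(\mathbf k)\le\Phi_0\}$ in which $k$ and $l$ are adjacent if $\max\{H(\mathbf k),H(\mathbf l)\}+\Gamma_{kl}\le\Phi_0$. The spins $i$ and $j$ lie in different components. Let $h_0$ be the least field of a vertex. By \eqref{e_small}, any two spins with fields above $h_0$ are adjacent. So one of the two components, say the component $A$ of $i$, consists of spins with field $h_0$.

Every spin with field at least $h_0$ is a vertex, so $H(\mathbf i)+\Gamma_A>\Phi_0$. But every path from $\mathbf i$ to $\mathbf j$ leaves $\mathcal D_A$, and this contradicts Proposition \ref{p_key}.

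Now let $\mathbf i\notin\mathcal X^s$. An optimal chain and \eqref{e_below} give $V_{\mathbf i}\le\Phi(\mathbf i,\mathcal X^s)-H(\mathbf i)\le\Gamma_i$. Let $B_i$ consist of $i$ and the spins joined to it by tied chains with barriers less than $\Gamma_i$. The definition of $\Gamma_i$ gives $\Gamma_{B_i}=\Gamma_i$. Configurations of energy below $H(\mathbf i)$ lie outside $\mathcal D_{B_i}$, so $V_{\mathbf i}\ge\Gamma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_gate}]
(a) The set $B_i$ is one possible choice. For any $A$ as in the statement, each optimal path leaves $\mathcal D_A$, and so meets $\mathcal W_A$ by Proposition \ref{p_key}. Each element of $\mathcal W_A$ has energy $H(\mathbf i)+\Gamma_i$ and is joined to $\mathbf i$ at that height by reference paths. It is therefore a saddle.

(b) The set $\mathcal W_{A_i}$ consists of critical droplets. Let $\eta\in\mathcal W(k,j)$ be one of them. Go from $\mathbf i$ to $\mathbf k$ by reference paths between spins of $A_i$, then to $\mathbf j$ by a reference path through $\eta$, and finish by \eqref{e_below}. This optimal path meets $\mathcal W_{A_i}$ only at $\eta$, which proves minimality. Under the additional hypothesis, $\eta$ is the only saddle on this path, so it belongs to every gate.
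\end{proof}

\subsection{Stability level}

\begin{proof}[Proof of Proposition \ref{p_stab}]
For a line $\xi$ put $C_\xi:=T_\xi-\sum_{v\in\xi}h_{\sigma(v)}$. Let $(y_x)$ and $(z_x)$ be the spins on two adjacent rows, the first having the smaller or equal value of $C$. The numbers
\[
D_x:=(s_{y_xy_{x+1}}-h_{y_x})-(s_{z_xz_{x+1}}-h_{z_x})
\]
have a nonpositive sum. By the classical cycle lemma, all their cyclic partial sums from a suitable starting point are nonpositive. Starting there, replace $z_x$ by $y_x$, one site at a time.

By the triangle inequality, no replacement increases the total tension of the vertical edges. The rest of the energy changes by at most a partial sum of the $D_x$, plus $s_{\max}$ for each end of the updated interval. So the energy rises by at most $2s_{\max}$, and it has not increased once the row is complete.

Copy a row of minimal $C$ onto all other rows in turn. The columns are now monochromatic. Then copy a column of minimal $C$ onto all other columns. We arrive at $\mathbf k$, where $k$ has the largest field on the row $\xi$ chosen first. Finally,
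\[
H(\sigma)\ge KC_\xi+\sum_{\text{columns }\xi'}T_{\xi'}\ge H(\mathbf k)+KT_\xi+\sum_{\text{columns }\xi'}T_{\xi'}>H(\mathbf k),
\]
because $\sigma$ is not monochromatic.
\end{proof}

\subsection{Sharp asymptotics}

\begin{proof}[Proof of Theorem \ref{t_EK}]
Write $\Gamma=\Gamma^\star$ and normalize $H_A=0$. A pair $k\in A$, $l\notin A$ with $h_l\ge h_k$ and $\Gamma_{kl}<\Gamma$ would give $\Gamma_k<\Gamma$. Hence $\Gamma_A=\Gamma$, and likewise $\Gamma_B=\Gamma$ for each block $B$.

By Proposition \ref{p_key}, the blocks and $\mathcal X^s$ lie in distinct components of $\{H<\Gamma\}$. By \eqref{e_below}, all monochromatic configurations of negative energy lie in $\dagger$. Under the hypotheses of (c), $\mathcal W_A$ (respectively $\mathcal W_B$) consists of critical droplets, which are deleted from $\mathcal N$. Then no edge of $\mathcal N$ leaves $\mathcal D_A$ (respectively $\mathcal D_B$). So the stated conductances vanish, and (c) follows from (b).

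\smallskip\noindent\textbf{(Step 1: neighbors of a critical droplet.)} Let $\eta\in\mathcal W(i,j)\subseteq\mathcal W_A$ with $h_j>h_i$, where $i\in A$ is arbitrary in this step. With $\delta=\delta(i,k,j)\ge0$,
\begin{align*}
\varepsilon^{ij}_d(k)-\varepsilon^{ij}_d(i)&=d\delta+(4-2d)s_{ik}-(h_k-h_i),\\
\varepsilon^{ij}_d(k)-\varepsilon^{ij}_d(j)&=(4-d)\delta+(2d-4)s_{kj}-(h_k-h_j).
\end{align*}
By \textbf C, $|h_k-h_l|<s_{kl}$ for $k\ne l$. So the energy increases when we update a spin $i$ with $d\le1$ or a spin $j$ with $d\ge3$.

It also increases when we update a spin $j$ with $d=2$. This is clear if $h_k\le h_j$. If $h_k>h_j$, then $\Gamma_{ik}\ge\Gamma_{ij}$ forces $s_{ik}>s_{ij}$, and thus $\delta>s_{kj}>h_k-h_j$.

There remain the protuberance and the $\nu\in\{1,2\}$ sites next to it along the side. By \textbf D, no update at these sites preserves the energy. Each of the $r^-$ downhill updates of the protuberance gives the bare rectangle or a neighbor of it, and so leads to the component of $\mathbf i$. Each of the $\nu r^+$ downhill updates at the other sites gives the rectangle with a bar of two spins $j$, or a neighbor of it, and so leads to $\dagger$.

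Restoring $\eta$ to $\mathcal N$ therefore adds a branch between the block of $i$ and $\dagger$, of conductance
\[
\frac1{qKL}\cdot\frac{r^-\,\nu r^+}{r^-+\nu r^+}.
\]
There are $4KL(\ell_{ij}-2)$ droplets with $\nu=2$ and $8KL$ with $\nu=1$. Their conductances add up to \eqref{e_kappa}.

Consider the network with all droplets restored. Fix the value $0$ at $\dagger$ and values $\varphi$ at the blocks, viewed as a block-constant function on $A$. We have shown that the least Dirichlet energy of an extension is $\langle\varphi,\mathcal G_A\varphi\rangle$, with the scalar product of $\ell^2(A)$. This form is positive definite, because each block is connected to $\dagger$.

\smallskip\noindent\textbf{(Step 2: the Green function.)} Let $\mathcal T$ be $\mathcal T_A$ or $\mathcal X^s$. Let $G(\sigma,\sigma')$ be the mean number of visits to $\sigma'$ before hitting $\mathcal T$, starting from $\sigma$. Let $G_A$ be its restriction to $\{\mathbf k:k\in A\}$. By reversibility $G_A$ is symmetric, and for $z\in\mathbb R^A$
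\[
e^{-\beta\Gamma}\langle z,G_Az\rangle=\max_{F|_{\mathcal T}=0}\Big\{2\sum_{k\in A}z_kF(\mathbf k)-\sum_{\{\sigma,\sigma'\}}\frac{e^{\beta(\Gamma-\max\{H(\sigma),H(\sigma')\})}}{qKL}\big(F(\sigma)-F(\sigma')\big)^2\Big\},
\]
where the last sum is over neighboring configurations. The exponential tends to $\infty$, $1$ or $0$ according as the edge lies below, at or above the level $\Gamma$.

The maximum is nonnegative. Hence the maximizers stay bounded on the component of $\mathcal T$ in $\{H\le\Gamma\}$, and their limit points there are constant on the components of $\{H<\Gamma\}$. This bounds the upper limit by the corresponding maximum for the network of Step 1. A maximizer for that network, extended by zero, gives the matching lower bound. Therefore
\begin{equation}\label{e_green}
e^{-\beta\Gamma}G_A\longrightarrow\mathcal G_A^{-1}\Pi,
\end{equation}
where $\Pi$ averages over blocks.

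\smallskip\noindent\textbf{(Step 3: items (a) and (b).)} Take $\mathcal T=\mathcal T_A$. The killed trace chain on $A$ has a symmetric transition matrix $P_A$ with $G_A=(I-P_A)^{-1}$. Monochromatic configurations are strict local minima, so $P_A\to I$.

An eigenvalue $x$ of $e^{-\beta\Gamma}G_A$ corresponds to the eigenvalue $1-e^{-\beta\Gamma}/x$ of $P_A$, which lies in $(0,1)$ for large $\beta$. If $ne^{-\beta\Gamma}\to t>0$, its $n$-th power differs from $e^{-t/x}$ by a uniform $o(1)$. The function $x\mapsto e^{-t/x}$ extends continuously by $0$ at $x=0$. So \eqref{e_green} gives $P_A^n\to e^{-t\mathcal G_A}\Pi$.

This proves the convergence of the finite-dimensional distributions. It also shows that the rescaled number of visits to $\{\mathbf k:k\in A\}$ converges in law to the lifetime of $Y^A$. The means converge by \eqref{e_green}.

To bound the remaining time, we use two standard consequences of the renewal and capacity estimates for Metropolis chains \cite[Chapters 8 and 16]{BdH}. For $\sigma\notin\mathcal T$, and with $C$ independent of $\beta$,
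\begin{equation}\label{e_std}
G(\sigma,\sigma)\le Ce^{\beta[\Phi(\sigma,\mathcal T)-H(\sigma)]},\qquad\mathbb P[\tau^\sigma_{\mathbf i}<\tau^\sigma_{\mathcal T}]\le Ce^{-\beta[\Phi(\sigma,\mathbf i)-\Phi(\sigma,\mathcal T)]}.
\end{equation}
Let $\sigma\notin\mathcal T\cup\{\mathbf k:k\in A\}$. By reversibility,
\[
G(\mathbf i,\sigma)=e^{-\beta H(\sigma)}\,\mathbb P[\tau^\sigma_{\mathbf i}<\tau^\sigma_{\mathcal T}]\,G(\mathbf i,\mathbf i).
\]
If $H(\sigma)>0$, this is $o(e^{\beta\Gamma})$. If $H(\sigma)\le0$, then $\sigma\notin\mathcal D_A$, so $\Phi(\sigma,\mathbf i)\ge\Gamma$. Also $\sigma\notin\mathcal X^m$, so $\Phi(\sigma,\mathcal T)-H(\sigma)<\Gamma$ by \eqref{e_descent}. Now \eqref{e_std} gives $G(\mathbf i,\sigma)=o(e^{\beta\Gamma})$ again. This proves (a) and (b).

\smallskip\noindent\textbf{(Step 4: item (d).)} Take $\mathcal T=\mathcal X^s=\{\mathbf s\}$. If $F(\mathbf s)=0$, then
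\[
\mu_\beta(\mathbf s)\mu_\beta(F^2)\le\operatorname{Var}_{\mu_\beta}F\le\mu_\beta(F^2).
\]
Since $\mu_\beta(\mathbf s)\to1$, the variational formula for the gap shows that $\rho_\beta^{-1}$ is asymptotic to the largest eigenvalue of $G$. The matrix $G$ is similar to the symmetric positive definite matrix
\[
\widehat G(\sigma,\sigma'):=\big(\mu_\beta(\sigma)/\mu_\beta(\sigma')\big)^{1/2}G(\sigma,\sigma').
\]
By \eqref{e_std} and \eqref{e_descent}, its diagonal entries are $O(e^{\beta\Gamma})$, and they are $o(e^{\beta\Gamma})$ outside $\mathcal X^m$. By positive definiteness, all entries outside $\mathcal X^m\times\mathcal X^m$ are $o(e^{\beta\Gamma})$. So are the entries with $H(\sigma)>H(\sigma')$, because $G(\sigma,\sigma')\le G(\sigma',\sigma')$, and by symmetry so are those with $H(\sigma)<H(\sigma')$. Only the matrices $G_A$ remain, and \eqref{e_green} gives (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_sym}]
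Suppose first that $s_{23}<2s$. Then \textbf A--\textbf C hold, and $\Gamma^\star\ge8s-3g>2s_{\max}$ because $g<s$. Theorem \ref{t_height} and Corollary \ref{c_meta} give the first claims. We have
\[
\varepsilon^{21}_1(3)-\varepsilon^{21}_1(1)=3s_{23}-(2s-g),\qquad\varepsilon^{21}_2(3)-\varepsilon^{21}_2(2)=2s_{23}.
\]
So the further hypotheses give \textbf D, with $r^+=1$, and with $r^-=2$ in the first case and $r^-=1$ in the second. Accordingly, $\kappa_{21}=\kappa_{31}$ equals $\frac49(3\ell^\star-2)$ or $\frac49(2\ell^\star-1)$.

For $A=\{2,3\}$ we have $c(\cdot,\dagger)=0$, so $Y^A$ is killed at the constant rate $\kappa_{21}$. Its lifetime is exponential, and the least eigenvalue of $\mathcal G_A$ is $\kappa_{21}$. Theorem \ref{t_EK} now gives the result.

Suppose next that $s_{23}\ge2s$. Let $H'$ be the energy with $s_{23}$ lowered to $s$. Then $H\ge H'$, with equality when no spin $2$ touches a spin $3$. For nonempty $A\subseteq\{2,3\}$, both models have $\Gamma_A=\Gamma^\star$ and the same set $\mathcal W_A$. So Proposition \ref{p_key} for $H'$ implies the same statement for $H$. Step 1 above also carries over, with $r^\pm=1$, since updates to the third spin already raise $H'$. The arguments above then apply unchanged, once we prove \eqref{e_descent} for non-monochromatic $\sigma$.

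We use the usual Ising argument \cite[Chapter 17]{BdH}. Let $X$ be the set of sites with spin $1$, and let $I(X):=s|\partial X|-g|X|$, where $\partial X$ is the edge boundary. Then $H(\sigma)-H(\mathbf2)$ equals $I(X)$ plus $s_{23}$ times the number of edges between spins $2$ and $3$. We turn the successive droplets $X_t$ of a reference path into spins $1$. This never increases the number of such edges.

If $X=\varnothing$, start at an end of such an edge. The energy then stays below $H(\sigma)+\Gamma^\star$. Otherwise start at a site of $X$. For $t\le\ell^{\star2}$, the set $Y=X\cap X_t$ is nonempty, and $I(Y)\ge4s\sqrt{|Y|}-g|Y|>0$. By submodularity,
\[
I(X\cup X_t)-I(X)\le I(X_t)-I(Y)<I(X_t)\le\Gamma^\star.
\]
Begin each later layer at a site of $X$, if it contains one. While the layer is added, $I$ rises by at most $2s-g$, and at the end it has not increased. Since $I(X_{\ell^{\star2}})+2s-g\le\Gamma^\star$, the whole path stays below $H(\sigma)+\Gamma^\star$.
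\end{proof}

\subsection{Beyond the no-wetting condition}

\begin{proof}[Proof of Theorem \ref{t_opt}]
(a) and (b). The strict triangle inequality implies \textbf A for small fields, which gives one direction of (b).

For the counterexamples, take $h_i=0$, $h_k=\epsilon^2$, $h_j=\epsilon$ and all other fields equal to $-\epsilon$, where $\epsilon$ is small and $2s_{ij}/\epsilon\notin\mathbb N$. In (a), fix $c'\in(c,1)$ and let $s_{ij}=1$, $s_{ik}=\frac12$ and $s_{kj}=\frac12+c'\epsilon^2$. In (b), take a triple with $\delta(i,k,j)\le0$ and let $c'=0$. In both cases $s_{ik}<s_{ij}$ and $\delta:=\delta(i,k,j)\le c'\epsilon^2$. By \eqref{e_fasym} and \eqref{e_small}, the right side of \eqref{e_minmax} equals $H(\mathbf i)+\Gamma_{ij}$.

Write $\ell=\ell_{ij}$. The reference path reaches this height only in the layer that completes the $\ell\times\ell$ square. There it exceeds the energy of the bare rectangle by $2s_{ij}-\epsilon$. Instead, lay this layer with spins $k$. The excess then stays below $2s_{ik}<2s_{ij}-\epsilon$. Next convert these spins to $j$, starting from one end. After $p$ conversions, with $1\le p<\ell$, the excess is
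\[
2s_{ij}+\delta-p\epsilon-(\ell-p)(\epsilon^2-\delta)\le2s_{ij}-\epsilon+c'\epsilon^2-(\ell-1)(1-c')\epsilon^2 .
\]
This is less than $2s_{ij}-\epsilon$ for small $\epsilon$. Hence $\Phi(\mathbf i,\mathbf j)<H(\mathbf i)+\Gamma_{ij}$.

(c) Let $d_{\min}$ be the least positive distance. For $k\ne l$ put $s'_{kl}:=(1-C_1\epsilon)d_{kl}+C_1\epsilon d_{\min}$. Then $s'\le d\le s$, and all triangle inequalities for $s'$ hold with margin $C_1\epsilon d_{\min}$. For large $C_1$, the tensions $s'$ thus satisfy \textbf A. For large $C$ they also satisfy \textbf B, and the barriers of tied pairs exceed all others.

Lowering the tensions lowers $H$ and leaves $H(\mathbf i)$ unchanged. So Theorem \ref{t_height} gives
\[
V_{\mathbf i}\ge\min_{j:\,h_j>h_i}f(s'_{ij},h_j-h_i),
\]
and \eqref{e_fasym} gives the lower bound.

For the upper bound, let $h_j>h_i$ and let $i=i_0,\dots,i_p=j$ be a shortest chain. In a sea of $i$, paint concentric squares of sides $a+2(p-t)$ with the spins $i_t$, for $t=1,\dots,p$ in this order. Only consecutive spins of the chain touch. The energy above $H(\mathbf i)$ is therefore
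\[
4d_{ij}a-(h_j-h_i)a^2+O(1+\epsilon a).
\]
The configuration with $a=1$ is reached at bounded cost. To increase $a$, add a row to each square, the outermost first, and then a column in the same way. Only consecutive spins touch during these moves, so the same estimate holds throughout. At $a=\lceil5d_{ij}/(h_j-h_i)\rceil$ the energy is below $H(\mathbf i)$. Until then it never exceeds $H(\mathbf i)+4d_{ij}^2/(h_j-h_i)+O(1)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Auxiliary function}\label{A1}

By the definition of $f$, we have $f(s,g)\ge\Gamma$ if and only if $s\ge\min_{m\ge1}\alpha_m(g)$, where
\[
\alpha_m(g):=\frac{\Gamma+g(m^2-m+1)}{4m}.
\]
So $\alpha=\min_m\alpha_m$, and $\alpha(0+)=0$. The identity
\[
\alpha_{m+1}(g)-\alpha_m(g)=\frac{g(m^2+m-1)-\Gamma}{4m(m+1)}
\]
shows that $\alpha$ is continuous and equals $\alpha_m$ on $I_m$. Each function $\alpha_m(g)/g$ is strictly decreasing, hence so is $\lambda$. Direct substitution gives $\lambda(\gamma_m)=m$. This proves \eqref{e_alpha}, where at the points $\gamma_m$ we take right derivatives.

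\subsection{Reference paths}\label{A2}

We recall the Ising paths of \cite{NS,NZ}. Let $h_j-h_i=g>0$ and $s=s_{ij}$. In a sea of $i$, start from one spin $j$ and repeatedly add a layer along a longest side of the droplet. Each layer is added one site at a time and is kept connected. Once the droplet has size $K\times K$, add columns.

Within a layer, only the first site can raise the energy. If this site brings the number of lines met by the droplet to $n\le2K+1$, the energy above $H(\mathbf i)$ is at most $2sn-gQ(n)$, with equality until the droplet wraps around the torus. Later layers are lower than the one with $n=2K+1$. Since $Q(n)-Q(n-1)=\lfloor(n-1)/2\rfloor$, the maximum is $\Gamma_{ij}$, attained at $n=2\ell_{ij}$. If $2s/g\notin\mathbb N$, it is attained only there. The path can be chosen to pass through any given element of $\mathcal W(i,j)$.

If $h_i=h_j$, fill consecutive columns with $j$, one site at a time, keeping each incomplete column connected. The height is $H(\mathbf i)+(2K+2)s_{ij}$. This path too can be chosen to pass through any given element of $\mathcal W(i,j)$, using rows if necessary when $K=L$.

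\end{document}
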